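\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ove}{\overline{\vol}}
\newcommand{\und}{\underline{\vol}}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathcal V}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title[Monge-Amp\`ere volumes and cycle spaces]{Monge-Amp\`ere volume bounds and compactness of cycle spaces on compact Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32U05, 32W20, 32G10, 32J17, 32L25}

\begin{abstract}
In this paper, we study compact complex manifolds with the bounded mass property and the positive volume property. We prove that on such a manifold every covering family of cycles is compact, and that the volumes of its members are comparable, with a constant independent of the family. As applications, we decide when the two properties hold on several large classes of manifolds. A twistor space, or any manifold connected by a covering family of curves, has both if and only if it is Moishezon. A uniruled threefold has both if and only if it is bimeromorphic to a pluriclosed threefold.
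\end{abstract}

\maketitle

\section{Introduction}

Yau's solution of the Calabi conjecture \cite{Yau78} was extended to all compact Hermitian manifolds by Tosatti-Weinkove \cite{TW10}, and a theory of weak solutions followed (see, e.g., \cite{KN15}). The main difference from the K\"ahler case is that the total Monge-Amp\`ere mass depends on the potential.

Let $(X,\omega)$ be a compact connected Hermitian manifold of dimension $n$. Following Guedj-Lu \cite{GL22} and Boucksom-Guedj-Lu \cite{BGL25}, set
\[
\ove(\omega):=\sup_u\int_X(\omega+dd^cu)^n,\qquad
\und(\omega):=\inf_u\int_X(\omega+dd^cu)^n,
\]
where $u$ runs over the bounded $\omega$-psh functions. The \emph{bounded mass property} is the condition $\ove(\omega)<+\infty$, and the \emph{positive volume property} is the condition $\und(\omega)>0$. Each depends only on the bimeromorphic class of $X$. When both hold, we say that $X$ \emph{satisfies the volume conditions}. Much of K\"ahler pluripotential theory then carries over \cite{GL22,BGL25}. For instance, under these conditions Li \cite{Li26} solves Monge-Amp\`ere equations with prescribed singularities for arbitrary non-pluripolar measures.

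This raises the question of which manifolds satisfy the volume conditions. They hold on surfaces, in the Fujiki class $\mathcal C$, in the presence of a metric with $dd^c\omega=0$ and $d\omega\wedge d^c\omega=0$, and on pluriclosed threefolds \cite{Ch16,GL22,AGL23}. In each case the reason is a special metric on some bimeromorphic model. They do not always hold: Xia-Zhang \cite{XZ26} showed by an explicit construction that a Hopf threefold has $\ove(\omega)=+\infty$.

We show that the volume conditions alone, with no special metric, force one of the basic geometric properties of K\"ahler manifolds. Let $\mathcal C_p(X)$ be the Barlet space of $p$-cycles, $0<p<n$, and put $\vol(Z)=\int_Z\omega^p$. By a \emph{covering family} we mean an irreducible closed analytic subset $S\subset\mathcal C_p(X)$ whose general member is reduced and irreducible, and whose members fill a set with non-empty interior in $X$. Compactness of $S$ is not part of the definition. Our main result is the following.

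\begin{theorem}[Theorem \ref{compact}]\label{A}
Assume $\ove(\omega)<+\infty$ and $\und(\omega)>0$. Then every covering family $S$ of cycles of $X$ is compact. Moreover, there is a constant $C$, depending only on $(X,\omega)$, such that
\[
\vol(Z')\le C\vol(Z)\qquad\text{for all }Z,Z'\in S.
\]
\end{theorem}

In the class $\mathcal C$, compactness of the components of the cycle space is the theorem of Fujiki \cite{Fu78} and Lieberman \cite{Lie78}. Beyond this class, Ivashkovich \cite{Iv04} and Verbitsky \cite{Ve14} used metrics with $dd^c\omega\le0$, for which the area of a curve is a plurisuperharmonic function of the curve. Theorem \ref{A} needs no sign condition and applies to cycles of every dimension.

Combined with the work of Campana \cite{Ca81}, it gives necessary and sufficient criteria.

\begin{theorem}[Theorem \ref{moishezon}]\label{B}
Assume that $X$ has a covering family of curves whose chains join any two points of some non-empty open set. This holds if $X$ contains a smooth rational curve with ample normal bundle, and in particular if $X$ is a twistor space. Then $X$ satisfies the volume conditions if and only if $X$ is Moishezon.
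\end{theorem}

Moishezon twistor spaces of compact four-manifolds are simply connected \cite{Ca91a}, while every finitely presented group is the fundamental group of a twistor space \cite{Ta92}. Hence every non-trivial finitely presented group is the fundamental group of a threefold violating the volume conditions. Some Moishezon twistor spaces have arbitrarily small non-Moishezon deformations \cite{Ca91b,LP92}, and these still contain rational curves with ample normal bundle. So the volume conditions are not stable under small deformations, already in dimension three.

We call $X$ \emph{uniruled} if it has a covering family whose general member is a rational curve. For uniruled threefolds, the known sufficient condition is also necessary.

\begin{theorem}[Theorem \ref{uniruled}]\label{Cthm}
For a uniruled compact complex threefold $X$, the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ satisfies the volume conditions;
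\item[(ii)] $X$ is bimeromorphic to a threefold with a pluriclosed metric;
\item[(iii)] $X$ is Moishezon, or a modification of $X$ maps onto a compact surface with general fibre $\mathbb P^1$.
\end{enumerate}
\end{theorem}

We also obtain a global stability theorem for holomorphic foliations (Corollary \ref{foliation}). Our method has limits. It does not treat families that are not covering, it does not say which of the two properties fails on a given manifold, and it does not characterize the volume conditions on arbitrary manifolds.

Theorem \ref{A} follows from a Harnack inequality.

\begin{theorem}[Theorem \ref{harnack}]\label{H}
Assume $\ove(\omega)<+\infty$ and $\und(\omega)>0$. There is $C=C(X,\omega)$ such that, for every smooth covering family $(Z_b)_{b\in B}$ (Definition \ref{smoothfam}) and every analytic disc $f:\overline\D\to B$,
\[
\frac1{2\pi}\int_0^{2\pi}\vol\big(Z_{f(e^{i\theta})}\big)\,d\theta\le C\,\vol\big(Z_{f(0)}\big).
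\]
\end{theorem}

The two hypotheses are used at the two ends of the disc. Thicken the disc to a hypersurface swept out by cycles. The positive volume property gives an $\omega$-psh function with a strongly anisotropic pole along the central cycle, at a cost proportional to the volume of that cycle. This is a form of Demailly's mass concentration \cite{De93}, carried out with envelopes as in \cite{GL22}. By the Schwarz lemma, the function is very negative on a thin neighbourhood of the whole hypersurface, so its curvature current has mass there.

We then perturb the hypersurface at random, so that different copies cross along many cycles near the boundary of the disc. After averaging and mollifying, the crossings produce Monge-Amp\`ere mass proportional to the volume of the boundary cycles. The bounded mass property compares the two quantities. Varying the data generically to defeat base loci is an idea familiar from \cite{EKL95}, and our Gaussian computation is the usual one for random zero currents (cf.\ \cite{SZ99}).

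\medskip
\noindent\textbf{Organization.} Section \ref{prelim} collects the results that we quote. Section \ref{poles} uses the positive volume property and Section \ref{moll} uses the bounded mass property. In Section \ref{harn} we prove Theorem \ref{H}. In Section \ref{appl} we deduce Theorems \ref{A}, \ref{B} and \ref{Cthm}.

\section{Preliminary}\label{prelim}

We normalize $dd^c=\frac i\pi\partial\bar\partial$ and write $\omega_u=\omega+dd^cu$. The unit disc is $\D$. An analytic disc is a map which is holomorphic near $\overline\D$.

\subsection{Quasi-psh functions and envelopes}
Let $\mathcal P$ be the set of $\omega$-psh functions with $\sup_Xu=0$. It is compact in $L^q(X)$ for every finite $q$, and $\int_X\omega_u\wedge\omega^{n-1}$ is bounded on $\mathcal P$. Every $\omega$-psh function is a decreasing limit of smooth ones \cite{BK07}. For bounded $u$, the measure $\omega_u^n$ puts no mass on pluripolar sets \cite{BT82}. The envelope $P_\omega(H)$ is the upper semicontinuous regularization of the supremum of the $\omega$-psh functions below $H$.

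\begin{proposition}[see \cite{GL22}]\label{env}
\textup{(i)} Let $H$ be bounded and lower semicontinuous on $X$, and let $v=P_\omega(H)$. Then $v$ is a bounded $\omega$-psh function, $v\le H$ outside a pluripolar set, and $\omega_v^n$ is carried by $\{v=H\}$.

\textup{(ii)} If $u\le v$ are bounded $\omega$-psh functions on an open set, then $\mathbf 1_{\{u=v\}}\omega_u^n\le\mathbf 1_{\{u=v\}}\omega_v^n$.
\end{proposition}

\subsection{Families of cycles}
The function $\vol$ is continuous and proper on $\mathcal C_p(X)$, and the reduced irreducible cycles form a Zariski open subset \cite{Fu78,Lie78,BM19}.

\begin{definition}\label{smoothfam}
A \emph{smooth covering family} consists of a proper holomorphic submersion $\pi:\V\to B$ onto a connected manifold, with connected fibres $F_b$ of dimension $p$, and a holomorphic map $\Phi:\V\to X$. We require that $\Phi$ have rank $n$ at some point and map each $F_b$ bimeromorphically onto its image $Z_b$. We set
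\[
A(b):=\int_{F_b}\Phi^*\omega^p=\vol(Z_b).
\]
\end{definition}

The function $A$ is smooth and positive. We regard functions and forms on $B$ as objects on $\V$ without changing notation.

\begin{lemma}\label{model}
Let $S$ be a covering family. There are a resolution $\widetilde S\to S$ and a dense Zariski open set $B\subset\widetilde S$ over which the cycles form a smooth covering family.
\end{lemma}

\begin{proof}
Resolve $S$, and then resolve the incidence variety in $\widetilde S\times X$. Remove from $\widetilde S$ the critical values of the projection, the points whose cycle is not reduced and irreducible, and the points over which the exceptional locus of the second resolution has a fibre of dimension at least $p$. These are proper closed analytic subsets. The rank condition follows from Sard's theorem.
\end{proof}

\begin{theorem}[Campana \cite{Ca81}, see also \cite{Ca91a,Ca04}]\label{campana}
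Let $S$ be a compact covering family on $X$. There is an almost holomorphic map $h:X\dashrightarrow Y$ onto a compact manifold whose very general fibre is an equivalence class for the relation of being joined by a connected chain of members of $S$. If the members are curves and $Y$ is a point, then $X$ is Moishezon.
\end{theorem}

\subsection{Analytic discs}

\begin{theorem}[Poletsky \cite{Po91}, Rosay \cite{Ro03}]\label{poletsky}
Let $\phi$ be upper semicontinuous on a connected complex manifold $B$. The function
\[
b\longmapsto\inf\Big\{\frac1{2\pi}\int_0^{2\pi}\phi(f(e^{i\theta}))\,d\theta\ :\ f\text{ an analytic disc in }B,\ f(0)=b\Big\}
\]
is plurisubharmonic or identically $-\infty$.
\end{theorem}

Every analytic disc $f$ in $B$ has a \emph{spray}. This is a holomorphic map $\mathcal F$ from a neighbourhood of $\overline\D\times\{0\}$ in $\C\times\C^{\dim B}$ to $B$, such that $\mathcal F(\zeta,0)=f(\zeta)$ and $\partial_a\mathcal F(\zeta,a)$ is invertible. To obtain one, extend a holomorphic frame of $f^*TB$ to vertical vector fields on a Stein neighbourhood \cite{Si76} of the graph of $f$, and compose their flows.

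\section{Anisotropic Poles Along a Cycle}\label{poles}

From here until the end of the proof of Proposition \ref{torus}, we assume $k:=n-p\ge2$ and put $m:=k-1$. Points of $\C^k$ are written $b=(z,w)\in\C^m\times\C$. A \emph{box family} is a smooth covering family whose base is a neighbourhood in $\C^k$ of
\[
\mathbf B:=\overline\D^m\times\{|w|\le2\}.
\]
Then $\dim\V=n$, and $\Phi$ is a local biholomorphism on a dense Zariski open set $\V^\circ$. The set $\Phi(\V\setminus\V^\circ)$ is pluripolar, and the preimage under $\Phi$ of a null set is null.

\begin{proposition}\label{pole}
Assume $\und(\omega)>0$ and fix a box family. There is a constant $C_1$, depending on the family, with the following property. Let $P(z)$ be a polynomial with $|P|\le1$ on $\overline\D^m$, let $M\ge1$ be an integer, and let $A_0\ge A(0,P(0))$. Put
\begin{equation}\label{tau}
\varphi=\frac1{2M}\log\Big(\sum_{i=1}^m|z_i|^{2M}+|w-P(z)|^2\Big),\qquad
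\tau=\frac13\bigg(\frac{M\,\und(\omega)}{2\binom nkA_0}\bigg)^{1/k}.
\end{equation}
Then there is $u\in\mathcal P$ such that $u\circ\Phi\le\tau\varphi+C_1$ on $\pi^{-1}\{\varphi<0\}$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Through every point of $\V$ lying over a compact neighbourhood of $\mathbf B$ there passes a local holomorphic section of $\pi$ with uniformly bounded derivative. Hence there is $C_0$ such that, for every $\omega$-psh function $u$,
\[
\widetilde u(b):=\sup_{F_b}u\circ\Phi+C_0|b|^2
\]
is psh near $\mathbf B$. Indeed $\widetilde u$ is upper semicontinuous, and the mean value inequality at $b$ follows by using a section through a point where the supremum is attained. Set $C_1=C_0(m+4)$, so that $\widetilde u\le C_1$ on $\mathbf B$ when $u\le0$.

Use the coordinates $(z,w')$ with $w'=w-P(z)$, and the action $\zeta\cdot(z,w')=(\zeta z,\zeta^Mw')$. Then $\varphi(\zeta\cdot b)=\varphi(b)+\log|\zeta|$ and $\{\varphi\le0\}\subset\mathbf B$. Therefore
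\[
G_u(s):=\sup_{\{\varphi\le s\}}\widetilde u=\sup_{\varphi(b)\le0}\ \sup_{|\zeta|=e^s}\widetilde u(\zeta\cdot b)
\]
is a convex function of $s\le0$.

\textbf{Step 2.} For $t<-1$, put
\[
\varphi_t=\frac1{2M}\log(e^{2M\varphi}+e^{2Mt}),\qquad
K_t=\pi^{-1}\{\varphi\le t+1\},\qquad
\Theta_t=\Phi^*\omega+3\tau\,dd^c\varphi_t .
\]
The function $\varphi_t$ is smooth and psh. The map $(z_1^M,\dots,z_m^M,w')$ has degree $M^m$, so $\int_{\C^k}(dd^c\varphi_t)^k=1/M$. Let $\Delta_t$ be the action of $e^t$, and define $\varphi_0$ by the same formula. Then $\varphi_t\circ\Delta_t=\varphi_0+t$, and
\[
\int_{K_t}\Theta_t^n=\sum_{j=0}^k\binom nj(3\tau)^j\int_{\{\varphi\le1\}}(dd^c\varphi_0)^j\wedge\Delta_t^*\pi_*\Phi^*\omega^{n-j}.
\]
For $j<k$ the smooth form $\pi_*\Phi^*\omega^{n-j}$ has positive degree, so its pull-back by $\Delta_t$ tends to $0$ as $t\to-\infty$. For $j=k$ it is the function $A$. Thus the upper limit of the integral is at most $\binom nk(3\tau)^kA_0/M=\und(\omega)/2$. For $t\ll0$ we get
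\begin{equation}\label{small}
\int_{K_t}\Theta_t^n<\und(\omega).
\end{equation}

\textbf{Step 3.} Define $H(x)=\min\{3\tau\varphi_t(y):y\in K_t,\ \Phi(y)=x\}$ on $\Phi(K_t)$, and let $H$ be a large constant elsewhere. Then $H$ is bounded and lower semicontinuous. Put $v=P_\omega(H)$. Since $\Phi(K_t)$ has interior points, $v$ has an upper bound independent of the large constant. We may therefore assume $\{v=H\}\subset\Phi(K_t)$.

By Proposition \ref{env}(i), the inequality $v\circ\Phi\le3\tau\varphi_t$ holds almost everywhere, hence everywhere, on $\{\varphi<t+1\}$. Moreover $\omega_v^n$ is carried by $\Phi(E)$, where
\[
E=\{y\in K_t:\ v(\Phi(y))=3\tau\varphi_t(y)\}.
\]
If $E$ were contained in $\{\varphi<t+1\}$, then Proposition \ref{env}(ii), applied locally on $\V^\circ$, would give
\[
\und(\omega)\le\int_X\omega_v^n\le\int_{E\cap\V^\circ}\Phi^*(\omega_v^n)\le\int_{K_t}\Theta_t^n,
\]
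contradicting \eqref{small}. So $E$ contains a point where $\varphi=t+1$, and there $v\circ\Phi\ge3\tau(t+1)$. On $\{\varphi\le t\}$ we have $v\circ\Phi\le3\tau(t+\frac12)$. The oscillation of $C_0|b|^2$ on $K_t$ tends to $0$. Hence $G_v(t+1)-G_v(t)\ge\tau$ for $t\ll0$.

Let $u_t=v-\sup_Xv$. By convexity, $G_{u_t}(s)\le\tau s+C_1$ for $t+1\le s\le0$. Thus $u_t\circ\Phi\le\tau\varphi+C_1$ on $\{t+1\le\varphi\le0\}$. Any $L^1$ limit $u\in\mathcal P$ of the $u_t$ as $t\to-\infty$ has the required property.
\end{proof}

\section{Mass Bounds for Mollified Currents}\label{moll}

In this section we assume $\ove(\omega)<+\infty$, and constants $C$ depend only on $(X,\omega)$. Fix finitely many charts, each defined near a closed ball of radius $4$. Let $V_\gamma^s$ be the ball of radius $s$ in the chart $\gamma$, and assume that the $V_\gamma^1$ cover $X$. Let $\rho_\varepsilon$ be a radial mollifier supported in the ball of radius $\varepsilon$. In a chart, currents are convolved coefficient by coefficient.

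The first lemma uses the gluing argument of B{\l}ocki-Ko{\l}odziej \cite{BK07}.

\begin{lemma}\label{glue}
There is $\varepsilon_0>0$ such that for every $\omega$-psh function $u$, every $\gamma$ and every $\varepsilon\le\varepsilon_0$,
\[
\int_{V_\gamma^1}(\omega+\omega_u*\rho_\varepsilon)^n\le C.
\]
\end{lemma}

\begin{proof}
We may assume $u\in\mathcal P$. In a chart, $\psi=u+C|x|^2$ is psh. For $|x|\le3$, the function $\Psi(x,s)=\sup_{B(x,s)}\psi$ is convex and increasing in $\log s$. It is uniformly bounded at $s=\frac12$ and at $s=1$, because $\mathcal P$ is compact. Hence
\[
0\le\Psi(x,s')-\Psi(x,s)\le C\log(s'/s),\qquad s\le s'\le\tfrac12 .
\]
Apply the Poisson inequality to $\psi-\Psi(x,s)\le0$ on $B(x,s)$. It shows that the mean of $\psi$ over $\partial B(x,s)$ is at least $\Psi(x,s)-C$. So the convolution $u_\gamma=u*\rho_\varepsilon$, taken in the chart $\gamma$, satisfies $|u_\gamma(x)-\Psi(x,\varepsilon)|\le C$. Changes of charts are bi-Lipschitz. We conclude that $|u_\gamma-u_{\gamma'}|\le C_2$ on $V_\gamma^3\cap V_{\gamma'}^3$, for a uniform $C_2>0$.

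Choose smooth functions $0\le\chi_{\gamma'}\le1$, supported in $V^2_{\gamma'}$ and equal to $1$ on $V^1_{\gamma'}$. Put $c_\gamma=4C_2$, and $c_{\gamma'}=2C_2$ for $\gamma'\ne\gamma$. Define
\[
U(x)=\max\{u_{\gamma'}(x)+c_{\gamma'}\chi_{\gamma'}(x):\ x\in V^3_{\gamma'}\}.
\]
No term realizes the maximum near the boundary of its domain. So $U$ is a bounded $C\omega$-psh function, and $U=u_\gamma+4C_2$ on $V_\gamma^1$. After enlarging $C$, we have $0\le\omega+\omega_u*\rho_\varepsilon\le C\omega+dd^cU$ on $V_\gamma^1$. The integral is thus at most $C^n\,\ove(\omega)$.
\end{proof}

The Monge-Amp\`ere operator is not weakly continuous. Nevertheless, a sufficiently accurate weak lower bound for $\omega_u$ forces mass. Set $\alpha:=(k+2)(2n+1)+1$.

\begin{proposition}\label{weak}
Let $O'\Subset O$ be open subsets of $X$. The following holds when $\Lambda$ is large enough in terms of $O'$ and $O$. Let $\Xi\ge0$ be a $(1,1)$-form on $O$ with $\|\Xi\|_{C^1(O)}\le\Lambda$. Let $q:X\to[0,1]$ be a Borel function vanishing outside $O'$. Suppose that some $\omega$-psh function $u$ satisfies
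\begin{equation}\label{weakhyp}
\int_X\omega_u\wedge\eta\ \ge\ \int_Oq^2\,\Xi\wedge\eta-\Lambda^{-\alpha}\|\eta\|_{C^1}
\end{equation}
for all smooth positive $(n-1,n-1)$-forms $\eta$ on $X$. Then the measure $\nu=\Xi^k\wedge\omega^p$ satisfies
\[
\int_Oq\,d\nu\le C\,\nu(O)^{1-\frac1{2k}}+\Lambda^{-1},
\]
where $C$ depends only on $(X,\omega)$.
\end{proposition}

\begin{proof}
Take $\varepsilon=\Lambda^{-k-2}$ and put $q_\gamma=q*\rho_\varepsilon$ in the chart $\gamma$. For large $\Lambda$, every coordinate ball of radius $2\varepsilon$ that meets $O'$ lies in $O$.

The value of $\omega_u*\rho_\varepsilon$ on a unit vector at a point of $V_\gamma^1$ equals $\int\omega_u\wedge\eta$, for a positive form $\eta$ with $\|\eta\|_{C^1}\le C\varepsilon^{-2n-1}$. Using \eqref{weakhyp}, the Lipschitz bound on $\Xi$, and $q^2*\rho_\varepsilon\ge q_\gamma^2$, we get
\[
\omega_u*\rho_\varepsilon\ \ge\ (q^2\Xi)*\rho_\varepsilon-C\Lambda^{-1}\omega\ \ge\ q_\gamma^2\,\Xi-C(\Lambda^{-1}+\varepsilon\Lambda)\,\omega .
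\]
Thus $\omega+\omega_u*\rho_\varepsilon\ge q_\gamma^2\Xi+\frac12\omega$. Lemma \ref{glue} gives $\int_{V_\gamma^1}q_\gamma^{2k}d\nu\le C$. By H\"older's inequality,
\[
\int_{V_\gamma^1}q_\gamma\,d\nu\le C\,\nu(O)^{1-\frac1{2k}}.
\]
Let $(\lambda_\gamma)$ be a partition of unity subordinate to $(V_\gamma^1)$. The density of $\lambda_\gamma\nu$ has gradient at most $C\Lambda^k$. Moving the convolution onto this density, we find
\[
\Big|\int(q-q_\gamma)\lambda_\gamma\,d\nu\Big|\le C\Lambda^k\varepsilon=C\Lambda^{-2}.
\]
Summing over $\gamma$ completes the proof.
\end{proof}

\section{A Harnack Inequality for Volumes of Cycles}\label{harn}

In this section $X$ satisfies the volume conditions. The main step is the following estimate, in which the torus $\mathbb T^m=(\partial\D)^m$ carries its Haar probability measure.

\begin{proposition}\label{torus}
There is $C=C(X,\omega)$ such that every box family satisfies
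\[
\int_{\mathbb T^m}A(z,0)\le C\,A(0,0).
\]
\end{proposition}

The letters $c$ and $C$ denote positive constants depending only on $(X,\omega)$. The letter $C'$ denotes constants that may also depend on the family and on the choices made in Section \ref{setup}.

\subsection{Choice of coordinates}\label{setup}
For $y\in\V^\circ$, the set $\Gamma(y)=\{y'\in\V^\circ\setminus\{y\}:\Phi(y')=\Phi(y)\}$ is countable. For almost every $y$ it does not meet the fibre of $\pi$ through $y$, since $\Phi$ is bimeromorphic on each fibre. For such $y$ and almost every linear form $\lambda(z)$, the function $w-\lambda(z)$ separates $y$ from every point of $\Gamma(y)$.

By Fubini's theorem, for almost every affine function $\lambda(z)$, the hypersurface $\{w=\lambda(z)\}\subset\V$ has a subset of full measure which lies in $\V^\circ$ and on which $\Phi$ is injective. We may take $\lambda$ arbitrarily small and replace $w$ by $w-\lambda(z)$. As $A$ is continuous, it is enough to prove Proposition \ref{torus} when $\{w=0\}$ itself has this property. We assume so.

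Fix an integer $\ell\ge1$, and set
\[
\kappa(z)=\prod_{i=1}^m\frac{1+|z_i|^{2\ell}}4,\qquad
\sigma=\tfrac12dd^c\log\kappa,\qquad
W=\pi^{-1}\{w=0,\ |z_i|^\ell<\tfrac12\text{ for all }i\}.
\]
Let $\mu$ be the measure $\sigma^m\wedge\Phi^*\omega^p$ on $W$, and let $\mu_0>0$ be its total mass. We shall prove
\begin{equation}\label{goal}
\ell^{-m}\mu_0\le C\,A(0,0).
\end{equation}
As $\ell\to\infty$, the measure $\ell^{-m}\sigma^m$ on $\{|z_i|^\ell<\frac12\}$ converges weakly to $m!\,5^{-m}$ times the Haar measure of $\mathbb T^m$. So \eqref{goal} implies Proposition \ref{torus}.

There is a compact subset of $W\cap\V^\circ$, of measure greater than $\mu_0/2$, on which $\Phi$ is injective. Then $\Phi$ is injective on a neighbourhood of this set. Using finitely many disjoint charts adapted to the submersion $\pi$, we obtain open sets $D'\Subset D\Subset W$ and a number $0<r<\frac12$ with the following properties.
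\begin{itemize}
\item $\mu(D')\ge\mu_0/2$.
\item The product $O=D\times\{|w|<3r\}$ is identified through $\Phi$ with an open subset of $X$, in such a way that $\pi(y,w)=(z(y),w)$. The identification, and holomorphic coordinates $y$ on the components of $D$, extend to a neighbourhood of the closure.
\item The restriction of $\sigma^m\wedge\omega^p$ to each slice $D\times\{w\}$ lies between $\mu/2$ and $2\mu$.
\item $A(0,w)\le A_0:=2A(0,0)$ for $|w|\le r$.
\end{itemize}
Put $O'=D'\times\{|w|<2r\}$.

For a polynomial $P(z)$, let $\|P\|$ be its supremum on $\overline\D^m$. If $\|P\|\le r$, the derivatives of $P$ of order at most three are bounded by $C'$ on $D$. For $E\subset D'$, let $\Gamma_P(E)\subset O'$ be the graph $\{w=P(z)\}$ over $E$.

\subsection{Thin tubes and random graphs}
Given a smooth $u\in\mathcal P$, a polynomial with $\|P\|\le r$, and $0<\delta\le r$, set
\[
a(y,\delta)=\int_{\{y\}\times\{|w-P(z)|\le\delta\}}\omega_u,\qquad y\in D'.
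\]

\begin{lemma}\label{tube}
If $a(y,\delta)\ge t$ on a Borel set $E\subset D'$, then every smooth positive $(n-1,n-1)$-form $\eta$ satisfies
\[
\int_X\omega_u\wedge\eta\ \ge\ \frac t2\int_{\Gamma_P(E)}\eta-C'(1+t)\,\delta\,\|\eta\|_{C^1}.
\]
\end{lemma}

\begin{proof}
Replacing $w$ by $w-P(z)$, we may assume $P=0$. Write $\omega_u\wedge\eta=\sum T_{i\bar j}\eta^{i\bar j}\,dV$, where $T$ and $\eta$ are semipositive matrices and the last index is $w$. If a vector is split as $v=v_y+v_w$, then $T(v)\ge\frac12T(v_w)-T(v_y)$. Decomposing $\eta$ into matrices of rank one gives
\[
\sum T_{i\bar j}\eta^{i\bar j}\ \ge\ \tfrac12T_{w\bar w}\eta^{w\bar w}-C'\|\eta\|_{C^0}\sum_{i<n}T_{i\bar i}.
\]
We integrate this over $E\times\{|w|\le\delta\}$, and use $\omega_u\wedge\eta\ge0$ on the rest of $X$. For $y\in E$, the integral of $T_{w\bar w}\eta^{w\bar w}$ in $w$ is at least $t(\eta^{w\bar w}(y,0)-C'\delta\|\eta\|_{C^1})$. For the last term, we insert a cut-off function of $y$ and integrate by parts:
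\[
\int_{D'\times\{|w|\le\delta\}}\sum_{i<n}T_{i\bar i}\,dV\le C'\int_{D\times\{|w|\le\delta\}}(1+|u|)\,dV\le C'\delta .
\]
The final inequality follows from Cauchy-Schwarz and the $L^2$ bound on $\mathcal P$.
\end{proof}

Now let $Q$ be a polynomial, and let $g=\sum\xi_\nu g_\nu$ be a finite sum of polynomials $g_\nu(z)$ with independent standard complex Gaussian coefficients. Assume $K:=\sum|g_\nu|^2>0$, and consider the random polynomial $P=Q+g$. Put
\begin{gather}
s=\frac{|w-Q|^2}K,\qquad \vartheta=d(w-Q)-(w-Q)\,\partial\log K,\notag\\
\Xi_0=\frac{e^{-s}}{2\pi}\Big(\frac{i\vartheta\wedge\bar\vartheta}K+i\partial\bar\partial\log K\Big).\label{xi}
\end{gather}
Then $\Xi_0\ge0$ and
\begin{equation}\label{xik}
\Xi_0^k=\frac{k\,e^{-ks}}{\pi K}\ \tfrac i2dw\wedge d\bar w\wedge\big(\tfrac12dd^c\log K\big)^m .
\end{equation}

\begin{lemma}\label{gauss}
Let $E\subset D'$ be a random set, jointly Borel in $(y,\xi)$, which is empty unless $\|P\|\le r$. Put
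\[
\bar q(y)=\Prob(y\in E),\qquad q(y,w)=\Prob\big(y\in E\mid P(z(y))=w\big).
\]
Then $q$ vanishes outside $O'$, and the following hold.
\begin{enumerate}
\item[(i)] There is an absolute constant $c_0>0$ such that $\E\int_{\Gamma_P(E)}\eta\ge c_0\int_Oq^2\,\Xi_0\wedge\eta$ for every positive $\eta$.
\item[(ii)] For each $y$, we have $\int_\C q(y,w)\,\frac{ke^{-ks}}{\pi K}\,\frac i2dw\wedge d\bar w\ge\bar q(y)^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion holds because $E$ is empty when $|P(z)|>r$.

(i) The variable $P(z)$ has density $e^{-s}/(\pi K)$. Put $f=w-P$. The restriction of $\eta$ to $\{f=0\}$ has density $(\frac i2df\wedge d\bar f\wedge\eta)/dV$ in the coordinates $y$. Fubini's theorem and conditioning on $P(z)$ give
\[
\E\int_{\Gamma_P(E)}\eta=\int_O\frac{e^{-s}}{\pi K}\ \E\Big[\mathbf 1_{\{y\in E\}}\,\tfrac i2df\wedge d\bar f\ \Big|\ P(z)=w\Big]\wedge\eta .
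\]
At the point $z$ we have $dg=g\,\partial\log K+\Upsilon$. Here $\Upsilon$ is a centred complex Gaussian covector, independent of $g(z)$, with $\E\,\Upsilon\wedge\bar\Upsilon=K\partial\bar\partial\log K$. Conditionally on $P(z)=w$, we thus have $df=\vartheta-\Upsilon$. Without the indicator function, the integrand above would be exactly $\Xi_0\wedge\eta$.

It remains to show that, for $Y=a+b\xi$ with $\xi$ a standard complex Gaussian, every event $\mathcal A$ satisfies
\[
\E\,[\mathbf 1_{\mathcal A}|Y|^2]\ge c_0\Prob(\mathcal A)^2\,\E|Y|^2 .
\]
Normalize $|a|^2+|b|^2=1$. The law of $Y$ has uniformly bounded density on $\{|Y|\le\frac14\}$. This is clear if $|b|\ge\frac12$ or $b=0$, and otherwise the density there is at most $e^{-1/(4|b|^2)}/(\pi|b|^2)$. So $\Prob(|Y|^2\le x)\le C_3x$ for all $x>0$, with $C_3$ absolute. Taking $x=\Prob(\mathcal A)/(2C_3)$ proves the claim.

(ii) Under the law of $P(z)$, the variable $x=e^{-s}$ is uniform on $[0,1]$, and $q(y,\cdot)$ takes values in $[0,1]$ and has mean $\bar q(y)$. The integral is the mean of $q\cdot kx^{k-1}$. It is smallest when $q$ is the indicator of $\{x\le\bar q(y)\}$, and then equals $\bar q(y)^k$.
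\end{proof}

\subsection{Proof of the Harnack inequality}

\begin{proof}[Proof of Proposition \ref{torus}]
We prove \eqref{goal}. We do not know at what distance from a graph the current given by Proposition \ref{pole} has its mass. We therefore perturb the graph at many scales simultaneously.

Set $L=2^{2k^2+k}$ and $\beta=11m\alpha+1$. These depend only on $n$ and $k$. Let $J$ be a large integer, and put
\[
I=\lceil J/(2k)\rceil,\qquad N_j=L^j,\qquad \delta_j=2^{-\beta N_j},\qquad M=\ell\beta N_{J+1}.
\]
Let $\tau$ be given by \eqref{tau}. It is a constant multiple of $L^{J/k}$, the constant being independent of $J$. Hence, as $J\to\infty$,
\begin{equation}\label{sizes}
N_I=o(\tau),\qquad \tau=o(M),\qquad \tau\le C'N_j^2\quad\text{for }j\ge I.
\end{equation}

\textbf{Step 1. Random graphs and their potentials.}
Expand $\kappa^{N_j}$ as a sum of $(N_j+1)^m$ squared moduli of monomials. Let $g_j$ be the combination of these monomials with independent standard complex Gaussian coefficients. We take $g_I,\dots,g_J$ independent, and put $P=g_I+\dots+g_J$. Since $\kappa\le\frac12$ on $\overline\D^m$, we have $\E\|g_j\|\le(N_j+1)^{m/2}2^{-N_j/2}$. So the event
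\[
\mathcal G=\Big\{\sum_j\|g_j\|\le r\Big\}
\]
has probability $1-o(1)$.

Suppose $\|P\|\le r$. At points where $|z_i|^\ell\le\frac12$ for all $i$ and $|w-P|\le2\delta_{J+1}$, the function $\varphi$ of \eqref{tau} satisfies
\[
\varphi\le-\frac{\log2}\ell+\frac{\log(m+4)}{2M}.
\]
By Proposition \ref{pole} and decreasing regularization, there is a smooth $u\in\mathcal P$ with $u\circ\Phi\le-\ell^{-1}\tau\log2+C'$ on this compact set. The same $u$ satisfies this bound on the tube of radius $\delta_{J+1}$ around the graph of any sufficiently close polynomial. Our polynomials with $\|P\|\le r$ form a compact set, so finitely many functions $u$ suffice. We obtain a Borel map $P\mapsto u_P$, with finitely many values, all smooth and in $\mathcal P$, such that on $\mathcal G$
\begin{equation}\label{deep}
u_P(y,w)\le-\frac{\tau\log2}\ell+C'\qquad\text{for }y\in D',\ |w-P(z)|\le\delta_{J+1}.
\end{equation}
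Outside $\mathcal G$ we put $u_P=0$.

\textbf{Step 2. Selection of a scale.}
On $\mathcal G$, let $\bar u(y,\delta)$ be the mean of $u_P(y,\cdot)$ over the circle $|w-P(z)|=\delta$. Define $a(y,\delta)$ from $u_P$ and $P$ as above. Jensen's formula gives
\begin{equation}\label{jensen}
\bar u(y,\delta')-\bar u(y,\delta)\le a(y,\delta')\log(\delta'/\delta),\qquad\delta\le\delta'\le r .
\end{equation}
The uniform bounds on $\mathcal P$ give $\int_{D'}(|\bar u(y,r)|+a(y,r))\,d\mu\le C'$. By \eqref{jensen},
\[
\int_{D'}|\bar u(y,\delta_I)|\,d\mu\le C'N_I=o(\tau).
\]
Together with \eqref{deep}, this shows that $\bar u(y,\delta_I)-\bar u(y,\delta_{J+1})\ge\frac{\tau\log2}{2\ell}$ outside a set of $\mu$-measure $o(1)$, uniformly on $\mathcal G$. For such $y$, inequality \eqref{jensen} gives
\[
\sum_{j=I}^J\beta N_{j+1}\,a(y,\delta_j)\ge\frac\tau{2\ell}.
\]
Hence there is $j\in[I,J]$ with
\[
a(y,\delta_j)\ge t_j:=\frac{2^{j-J}\,\tau}{4\ell\beta N_{j+1}}.
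\]
Let $E_j=\{y\in D':a(y,\delta_j)\ge t_j\}$ on $\mathcal G$, and let $E_j=\emptyset$ outside $\mathcal G$. For large $J$ we have $\sum_j\E\,\mu(E_j)\ge\frac12\mu(D')$. So we can fix $j$ with $\E\,\mu(E_j)\ge2^{j-J-2}\mu(D')$.

Next we fix values of $g_I,\dots,g_{j-1}$ for which the same inequality holds conditionally. Their sum $Q$ satisfies $\|Q\|\le r$, because $\mathcal G$ has positive conditional probability. From now on, only $g=g_j+\dots+g_J$ is random. We are in the situation of Lemma \ref{gauss}, with
\begin{equation}\label{good}
E=E_j,\qquad K=\sum_{i=j}^J\kappa^{N_i},\qquad\int_{D'}\bar q\,d\mu\ge2^{j-J-2}\mu(D').
\end{equation}

\textbf{Step 3. The averaged current.}
Put $u=\E\,u_P$, $\ \Xi=\frac12c_0t_j\,\Xi_0$ and $\Lambda=2^{11mN_j}$. Lemmas \ref{tube} and \ref{gauss}(i) give
\[
\int_X\omega_u\wedge\eta\ge\int_Oq^2\,\Xi\wedge\eta-C'(1+t_j)\,\delta_j\,\|\eta\|_{C^1}.
\]
By \eqref{sizes} we have $t_j\le C'N_j^2$, and $\delta_j=2^{-N_j}\Lambda^{-\alpha}$. Since $j\ge I\to\infty$, condition \eqref{weakhyp} holds for large $J$.

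On $\overline\D^m$ we have $4^{-mN_j}\le K\le1$. By the Cauchy estimates, the derivatives of $K$ and $Q$ of order at most three are bounded by $C'$ on $O$. Formula \eqref{xi} then gives $\|\Xi_0\|_{C^1(O)}\le C'(\min K)^{-5}\le C'2^{10mN_j}$. So $\|\Xi\|_{C^1(O)}\le\Lambda$ for large $J$. Proposition \ref{weak} applies, and with $\nu=\Xi^k\wedge\omega^p$ it gives
\begin{equation}\label{key}
\int_Oq\,d\nu\le C\,\nu(O)^{1-\frac1{2k}}+o(1).
\end{equation}

\textbf{Step 4. Evaluation of both sides.}
Let $\overline N$ and $\operatorname{Var}N$ be the mean and variance of the numbers $N_j,\dots,N_J$ for the weights $\kappa^{N_i}/K$. Then
\[
\partial\bar\partial\log K=\overline N\,\partial\bar\partial\log\kappa+(\operatorname{Var}N)\,\partial\log\kappa\wedge\bar\partial\log\kappa .
\]
For $i>j$ the weight is at most $2^{-N_i/2}$. So $N_j\le\overline N\le N_j+o(1)$ and $\operatorname{Var}N=o(1)$. On $\overline\D^m$ we also have $i\partial\log\kappa\wedge\bar\partial\log\kappa\le m\,i\partial\bar\partial\log\kappa$. Therefore
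\[
N_j\,\sigma\le\tfrac12dd^c\log K\le2N_j\,\sigma .
\]
Set $R=t_j^kN_j^m\mu_0$. By \eqref{xik}, we have $\nu(O)\le CR$. By \eqref{xik}, Lemma \ref{gauss}(ii), H\"older's inequality and \eqref{good},
\[
\int_Oq\,d\nu\ge c\,t_j^kN_j^m\int_{D'}\bar q^{\,k}d\mu\ge c\,2^{-k(J-j)}R .
\]
Finally, the definitions of $t_j$, $\tau$, $M$ and $L$ give
\begin{equation}\label{R}
R=\frac{2^{-k(J-j)}\,\tau^k\,\mu_0}{(4\ell\beta L)^k\,N_j}=c_1\,2^{2k^2(J-j)}\ \frac{\ell^{-m}\mu_0}{A_0},
\end{equation}
where $c_1>0$ depends only on $n$, $k$ and $\und(\omega)$.

In particular $2^{-k(J-j)}R$ has a positive lower bound independent of $J$. For large $J$ we can therefore absorb the term $o(1)$ in \eqref{key}, and we get $2^{-k(J-j)}R\le CR^{1-1/(2k)}$. That is, $R\le C\,2^{2k^2(J-j)}$. Comparing with \eqref{R}, we obtain $\ell^{-m}\mu_0\le CA_0$, which is \eqref{goal}.
\end{proof}

\begin{theorem}\label{harnack}
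Assume that $X$ satisfies the volume conditions. There is $C=C(X,\omega)$ such that, for every smooth covering family and every analytic disc $f$ in its base,
\[
\frac1{2\pi}\int_0^{2\pi}A(f(e^{i\theta}))\,d\theta\le C\,A(f(0)).
\]
\end{theorem}

\begin{proof}
Suppose first that $p=n-1$, and let $\omega_G$ be a Gauduchon metric \cite{Ga77}. Then $A$ is uniformly comparable to $\pi_*\Phi^*\omega_G^{n-1}$, which is pluriharmonic, and the claim follows.

Now let $k=n-p\ge2$, and let $\mathcal F$ be a spray of $f$. For a small vector $a\in\C^{\dim B}$ and a small linear map $\lambda:\C^k\to\C^{\dim B}$, define
\[
F(z,w)=\mathcal F\big(z_1,\ a+\lambda(z,w)\big)
\]
on a polydisc containing $\mathbf B$. There are arbitrarily small $a$ such that the fibre over $b=\mathcal F(0,a)$ contains a point $y$ at which $\Phi$ is a submersion and $\Phi|_{F_b}$ is an immersion. At such a point, $d\Phi$ induces a surjection
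\[
T_bB\longrightarrow T_{\Phi(y)}X/d\Phi(T_yF_b)\simeq\C^k .
\]
Since $\partial_a\mathcal F$ is invertible, its composition with $dF(0)$ is an isomorphism for generic $\lambda$. The pull-back of the family by $F$ is then a box family.

Apply Proposition \ref{torus} to these box families and let $(a,\lambda)\to0$. Since $A(F(z,w))\to A(f(z_1))$ uniformly on $\mathbf B$, the result follows.
\end{proof}

\section{Compactness of Covering Families and Applications}\label{appl}

\subsection{Compactness}
We now apply the maximum principle on the parameter space, as in \cite{Iv04,Ve14}. A Poletsky envelope takes the place of the volume function.

\begin{theorem}\label{compact}
Assume that $X$ satisfies the volume conditions. Then every covering family $S$ is compact, and $\sup_S\vol\le C\inf_S\vol$ with $C=C(X,\omega)$.
\end{theorem}

\begin{proof}
Take $B\subset\widetilde S$ as in Lemma \ref{model}. The volume function $A$ is continuous and proper on $\widetilde S$. Let $\psi$ be the function associated with $\phi=-A$ on $B$ in Theorem \ref{poletsky}. Theorem \ref{harnack} and the constant discs give
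\[
-CA\le\psi\le-A\qquad\text{on }B .
\]
So $\psi$ is a negative psh function on $B$. It extends to a psh function on $\widetilde S$, still satisfying $\psi\le-A$. Its superlevel sets are compact, so it attains its maximum and is therefore constant. Hence $\sup_BA\le-\psi\le C\inf_BA$. By density the same bound holds on $S$. As $\vol$ is proper, $S$ is compact.
\end{proof}

The next statement is known on K\"ahler manifolds \cite{EMS77,Pe01}.

\begin{corollary}\label{foliation}
Assume that $X$ satisfies the volume conditions. Let $\mathcal L$ be a non-singular holomorphic foliation of dimension $p$, $0<p<n$, having a compact leaf with finite holonomy. Then all leaves of $\mathcal L$ are compact and their volumes are bounded.
\end{corollary}

\begin{proof}
By Reeb's local stability theorem, some leaf has a neighbourhood fibred by compact leaves over a ball. The cycles close to this leaf are exactly the nearby leaves. Let $S$ be the component of $\mathcal C_p(X)$ containing them. It is a covering family, so it is compact, and its members then cover all of $X$.

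On the model of Lemma \ref{model}, the bundle map $T_{\V/B}\to\Phi^*(TX/T\mathcal L)$ vanishes on an open set, hence everywhere. Let $\chi\ge0$ be a smooth $(1,1)$-form with kernel $T\mathcal L$. Then $\int_Z\chi\wedge\omega^{p-1}=0$ on a dense subset of $S$, hence on $S$. So every component of every member of $S$ is tangent to $\mathcal L$, and is therefore a compact leaf. Theorem \ref{compact} bounds its volume.
\end{proof}

\subsection{Characterization of the volume conditions}

\begin{theorem}\label{moishezon}
Assume that $X$ has a covering family of curves whose chains join any two points of some non-empty open set. Then $X$ satisfies the volume conditions if and only if $X$ is Moishezon. The assumption holds if $X$ contains a smooth rational curve with ample normal bundle.
\end{theorem}

\begin{proof}
Moishezon manifolds belong to the class $\mathcal C$, so they satisfy the volume conditions \cite{GL22}. Conversely, assume the volume conditions. The family is compact by Theorem \ref{compact}. An equivalence class has interior points, so the quotient in Theorem \ref{campana} is a point. Hence $X$ is Moishezon.

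Let $Z$ be a smooth rational curve with ample normal bundle $N$. Since $H^1(N)=0$, the space $\mathcal C_1(X)$ is smooth at $Z$. Since $N(-1)$ is globally generated and $H^1(N(-1))=0$, the deformations of $Z$ through a fixed point of $Z$ fill an open set. So the component of $\mathcal C_1(X)$ through $Z$ has the required property.
\end{proof}

Twistor lines have normal bundle $\mathcal O(1)^{\oplus(n-1)}$, so Theorem \ref{moishezon} applies to all compact twistor spaces.

For threefolds we need a standard remark. Let $h:X'\to Y$ be a surjective holomorphic map of compact manifolds whose general fibre is a projective space. Then
\begin{equation}\label{proj}
X'\text{ is bimeromorphic to a manifold which is projective over }Y.
\end{equation}
Indeed, the natural meromorphic map $X'\dashrightarrow\mathbb P(h_*K_{X'}^{-1})$ embeds the general fibre, and we may resolve its image by blow-ups.

\begin{theorem}\label{uniruled}
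For a uniruled compact complex threefold, conditions \textup{(i)}, \textup{(ii)} and \textup{(iii)} of Theorem \ref{Cthm} are equivalent.
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i). Pluriclosed threefolds satisfy the volume conditions \cite{AGL23}, and these conditions are bimeromorphically invariant \cite{GL22}.

(iii)$\Rightarrow$(ii). A Moishezon threefold has a projective model. In the other case, by \eqref{proj} we may assume that there is a projective morphism $h:X\to Y$ onto a smooth surface. Let $\omega_Y$ be a Gauduchon metric on $Y$, so that $dd^c\omega_Y=0$. A relatively ample line bundle has a curvature form $\chi$ such that $\chi+t\,h^*\omega_Y>0$ for large $t$. This metric is pluriclosed.

(i)$\Rightarrow$(iii). A covering family of rational curves is compact by Theorem \ref{compact}. Let $h:X\dashrightarrow Y$ be its quotient, so that $\dim Y\le2$. After a modification of $X$, we may assume that $h$ is holomorphic.

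If $\dim Y=0$, then $X$ is Moishezon by Theorem \ref{campana}. If $\dim Y=2$, the general fibre is $\mathbb P^1$. Suppose $\dim Y=1$. The very general fibre $F$ is a smooth surface which is covered by rational curves and connected by chains of them. So $F$ is rational. If $F\simeq\mathbb P^2$, then $X$ is Moishezon by \eqref{proj}.

Otherwise, $F$ contains a smooth rational curve $Z$ with $Z^2=0$. Its normal bundle in $X$ is trivial. So the component $S'$ of $\mathcal C_1(X)$ through $Z$ is a covering family of dimension two, and it is compact by Theorem \ref{compact}. Each member close to $Z$ is a smooth rational curve of square zero in a nearby fibre of $h$, which is again a rational surface. It therefore moves in a pencil parametrized by $\mathbb P^1$. Thus rational curves cover an open subset of the compact surface $S'$, and $S'$ is Moishezon.

By \eqref{proj}, a resolution of the universal curve over $S'$ is Moishezon. It maps onto $X$, so $X$ is Moishezon.
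\end{proof}

\end{document}
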